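\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\def\C{{\mathbb C}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\cA{{\mathcal A}}
\def\cO{{\mathcal O}}
\def\cW{{\mathcal W}}
\def\Sym{{\rm Sym}}
\def\GL{{\rm GL}}

\title{The Riemann-Roch Problem on the Lifts of the Scaling Site\\[.05in]
\large Le probl\`eme de Riemann-Roch sur les rel\`evements du Site des Fr\'equences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two analytic curves lie over the periodic orbit $C_p$ of the scaling site: the complex lamination of Connes and Consani, and the Fargues-Fontaine curve with scalars extended to an algebraically closed field. We show that on both of them the existence part of the real valued Riemann-Roch theorem fails in dimension two. Each is the base of a ruled surface carrying a divisor of positive self-intersection, no non-zero multiple of which has a section. It follows that the Fargues-Fontaine classification of vector bundles fails over $\C_p$: for every real $\kappa>0$ there is an indecomposable bundle of rank two and degree zero whose twists acquire sections, and lose their $H^1$, exactly in degrees greater than $\kappa$. The same construction disproves the Birkhoff factorization conjecture for the Wiener algebra of the adelic solenoid.

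\medskip
\noindent{\bf R\'esum\'e.} Au-dessus de l'orbite p\'eriodique $C_p$ se trouvent une lamination complexe et la courbe de Fargues-Fontaine \'etendue \`a un corps alg\'ebriquement clos. Sur chacune nous construisons une surface r\'egl\'ee et un diviseur d'auto-intersection positive dont aucun multiple non nul n'a de section. La classification des fibr\'es de Fargues-Fontaine est donc en d\'efaut sur $\C_p$. Il en va de m\^eme de la factorisation de Birkhoff sur le sol\'eno\"\i de ad\'elique.

\medskip
\noindent{\it Keywords:} Scaling site, Riemann-Roch, tropical descent, Fargues-Fontaine curve, almost periodic functions.
\end{abstract}

\section{Introduction}

This note examines whether the real valued Riemann-Roch theorem of \cite{CC,CC1} on the periodic orbits $C_p=\R_+^*/p^\Z$ extends to surfaces. What is needed for the argument of Mattuck, Tate and Grothendieck \cite{Gr} is an existence principle: {\em if a divisor $D$ on a surface has $D\cdot D>0$, then a non-zero multiple of $D$ has a section}. Cohomological proofs of the tropical Riemann-Roch theorem are now known for curves \cite{KR,Ba}. For surfaces, Connes and Consani proposed in \cite{CC2} to find sections on a complex, almost periodic lift of the scaling site and then to tropicalize them. In \cite[\S5]{CC3} they also identify the scaling site as a tropicalization of the covering space of the Fargues-Fontaine curve. We check in Theorem \ref{descent} that descent from this $p$-adic lift recovers every linear system of positive degree on $C_p$. Our main result, Theorem \ref{main}, shows that rank two is different. On both lifts there are bundles of positive degree none of whose symmetric powers has a section, and hence the existence principle is false for ruled surfaces (Theorem \ref{surface}). In particular the classification of vector bundles of Fargues and Fontaine \cite{FF}, valid over every finite extension of $\Q_p$, does not survive over $\C_p$ (Theorem \ref{ff}). The cause is the density of the degrees, which is also what makes the dimensions of \cite{CC} continuous: infinitely many poles can have an arbitrarily small total degree. Finally, Theorem \ref{birk} applies the construction to Birkhoff factorization.

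These results do not decide the Riemann-Roch problem on the square of the scaling site itself. They show that it cannot be obtained from a general existence theorem for analytic surfaces over the lifted orbits. A machine-verified proof of the Riemann hypothesis, which motivated this programme, was announced by Alp\"oge in November 2026 (see the account in \cite[\S6.2]{Guo}). Nothing below depends on it.

\subsection{Notations}
We fix a prime $p$ and let $H_p=\Z[1/p]$. The letter $K$ denotes either an algebraically closed complete extension of $\Q_p$, with valuation $v$ and $v(p)=1$ (the {\em $p$-adic case}), or the field $\C$ with $v=-\log|\cdot|$ (the {\em complex case}). In both cases $|b|=\exp(-v(b))$. The intervals $\Omega\subset(0,\infty)$ are compact, with distinct rational endpoints. We set
$$J=[1,5/4],\qquad I=[1,5p/4].$$
Thus $J$ and $pJ$ are the two ends of $I$, and $[3/2,7/4]$ lies strictly between them.

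\section{The two lifts of a periodic orbit}

\subsection{The $p$-adic lift}
Let $F$ be any perfectoid field of characteristic $p$. Its valuation is also denoted $v$, and we fix $t\in F$ with $v(t)=1$. The ring $B=W(\cO_F)[1/p,1/[t]]$ carries the valuations (cf. \cite{FF}, Chapter 1)
$$v_\lambda\Big(\sum [x_n]p^n\Big)=\min_n\,(\lambda v(x_n)+n),\qquad\lambda>0 .$$
We extend $v_\lambda$ to $B\otimes_{\Q_p}K$ by the tensor product norm. Any element can be written $f=\sum f_i\otimes y_i$ with the $y_i$ orthogonal over $\Q_p$, and then $v_\lambda(f)=\min (v_\lambda(f_i)+v(y_i))$. The {\em tropicalization} of $f$ is $\tau(f)(\lambda):=-v_\lambda(f)$. Thus $f$ is a convergent sum of {\em monomials} $\mu=[x]y$, with $x\in F$ and $y\in K$, in such a way that $\tau(f)$ is the maximum of the affine functions $\tau(\mu)$.

Let $\cA_\Omega$ be the completion of $B\otimes K$ for the norm $\Vert f\Vert_\Omega=\exp\max_\Omega\tau(f)$. The Frobenius of $B$ extends to $K$-linear isomorphisms $\varphi:\cA_{p\Omega}\to\cA_\Omega$. We write $z^m:=[t^m]$ for $m\in H_p$. The $\cA_\Omega$ are the rings of functions on the annuli $Y_\Omega$ of a perfectoid space $Y$ (cf. \cite{FS}, \S II.1), and $X=Y/\varphi^\Z$ is the Fargues-Fontaine curve of $F$ with scalars extended to $K$.

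\subsection{The complex lift}
Let $G$ be the compact dual of the discrete group $\Q$, and let $Y=G\times(0,\infty)$, with the functions $z^m(x,\lambda)=x(m)\exp(-m\lambda)$ for $m\in\Q$. This space is laminated by half-planes. It has a dense leaf $\Re w>0$ on which $\lambda=\Re w$ and $z^m=\exp(-mw)$. The structure sheaf consists of the continuous functions which are holomorphic on the leaves. Let $\cA_\Omega$ be the uniform closure of the span of the $z^m$ on $Y_\Omega=G\times\Omega$. We view its elements as analytic almost periodic functions of $w$, and we set
$$\varphi(f)(w)=f(pw),\qquad \tau(f)(\lambda)=\lim_{T\to\infty}\frac1{2T}\int_{-T}^T\log|f(\lambda+iy)|\,dy .$$
The quotient $X=Y/\varphi^\Z$ is the lifted periodic orbit $\Gamma(p)$ of \cite{CC2}.

In both cases $\lambda$ defines a projection $X\to C_p$, and one has
$$\tau(\varphi f)(\lambda)=\tau(f)(p\lambda),\qquad \tau(bz^mf)(\lambda)=\tau(f)(\lambda)-v(b)-m\lambda .$$

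\begin{lemma}\label{trop}
$(i)$~The restriction maps $\cA_\Omega\to\cA_{\Omega'}$ are injective. For $f\neq0$ the function $\tau(f)$ is finite and convex in the interior of $\Omega$.

$(ii)$~If $f_N\to f\neq0$ in $\cA_\Omega$, then $\tau(f_N)\to\tau(f)$ in the interior of $\Omega$. In the $p$-adic case $\tau(f_N)=\tau(f)$ for large $N$, and $\tau(f)$ is piecewise affine on $\Omega$, with slopes in $v(F^\times)$ and finitely many corners.

$(iii)$~Let $g=z^m-a$, where $m>0$ and $v(a)=m\lambda_0>0$. Then $\tau(g)(\lambda)=-m\min(\lambda,\lambda_0)$ and $\tau(gf)=\tau(g)+\tau(f)$ for all $f$. Moreover $g$ is invertible in $\cA_\Omega$ if $\lambda_0\notin\Omega$.
\end{lemma}
\begin{proof}
In the complex case, $(i)$ and $(ii)$ are the identity theorem and the existence, convexity and continuity of the Jensen function (\cite{JT}, Theorems 5--7). The first two assertions of $(iii)$ follow from Jensen's formula and the additivity of $\log|\cdot|$.

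In the $p$-adic case, $\tau(f)$ is convex with values in $[-\infty,\infty)$ and $\exp\tau(f)$ is continuous, since both properties pass to the completion. If $\tau(f)=-\infty$ at one point, convexity gives the same in the whole interior, so that $f=0$. This proves $(i)$, and shows that $\tau(f)$ is bounded below on $\Omega$ when $f\neq 0$. The ultrametric inequality then gives $\tau(f')=\tau(f)$ for all $f'$ close to $f$. Since $f'$ may be taken in $B\otimes K$, one gets $(ii)$. For $\lambda\neq\lambda_0$ one of the two terms of $g$ strictly dominates the other. This gives the two formulas of $(iii)$ there, and at $\lambda_0$ by continuity.

In both cases the inverse of $g$ is given by a geometric series.
\end{proof}

\subsection{Vector bundles and degrees}
The curve $X$ is obtained from $Y_I$ by gluing $Y_J$ to $Y_{pJ}$. Hence a matrix $A\in\GL_r(\cA_J)$ defines a vector bundle $V_A$ on $X$, and $H^0(V_A)$ is the kernel of
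\begin{equation}\label{complex}
\partial_A:\cA_I^r\to\cA_J^r,\qquad \partial_A(s)=\varphi(s|_{pJ})-A\,s|_J .
\end{equation}
In the complex case we only use matrices which are holomorphic and invertible near $Y_J$, so that the gluing relation continues any section past the ends of $I$. In the $p$-adic case the annuli are affinoid perfectoid, hence acyclic, and $H^1(V_A)$ is the cokernel of $\partial_A$ (cf. \cite{FS}, \S II.2). We give it the quotient topology. For $b\in K^\times$ we let $L_b$ be the line bundle with $A=b$. Its {\em degree} is $v(b)$.

Degrees can be read on the two ends of $I$. Fix $1<\alpha<\alpha'<5/4$. For a real function $\psi$ defined in the interior of $J\cup pJ$ let
$$\Delta(\psi):=\frac{\alpha'\psi(\alpha)-\alpha\psi(\alpha')}{\alpha'-\alpha}-\frac{\alpha'\psi(p\alpha)-\alpha\psi(p\alpha')}{\alpha'-\alpha}.$$

\begin{lemma}\label{delta}
$(i)$~If $\psi$ is convex in the interior of $I$, then $\Delta(\psi)\geq0$.

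$(ii)$~If $\psi(p\lambda)=\psi(\lambda)-d+m\lambda$ on $J$, then $\Delta(\psi)=d$.

$(iii)$~If $g=z^m-a$ is as in Lemma \ref{trop} with $\lambda_0\in[3/2,7/4]$, then $\Delta(\tau(g))=v(a)$.
\end{lemma}
\begin{proof}
The two fractions are the slopes of the chords of $y\mapsto y\psi(1/y)$ over $[1/\alpha',1/\alpha]$ and $[1/(p\alpha'),1/(p\alpha)]$. This function is convex when $\psi$ is, which gives $(i)$. The other statements follow by substitution.
\end{proof}

\section{The line bundles and their tropicalization}

In this section we are in the $p$-adic case. A bounded linear map $\partial$ between ultrametric Banach spaces is called {\em $C$-surjective} if every $f$ has a preimage of norm at most $C\Vert f\Vert$. We shall use the following elementary fact several times.

\begin{lemma}\label{pert}
Let $\partial$ be $C$-surjective and $\Vert\partial'-\partial\Vert<1/C$. Then $\partial'$ is $C$-surjective. If moreover $\ker\partial\neq0$, then $\ker\partial'\neq0$.
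\end{lemma}
\begin{proof}
The first assertion follows by successive approximation. If $0\neq\theta\in\ker\partial$, then $\partial'\theta=\partial'f$ for some $f$ with $\Vert f\Vert<\Vert\theta\Vert$. Thus $\theta-f$ is a non-zero element of $\ker\partial'$.
\end{proof}

\begin{definition}
A {\em multiplier} of degree $d$ is an element $u=bz^{-m}(1+r)\in\cA_J$, where $b\in K^\times$, $v(b)=d$, $m\in H_p$ and $\Vert r\Vert_J<1$.
\end{definition}

The multipliers form a group on which the degree is additive. The next proof adapts the usual summation over Frobenius translates (cf. \cite{FS}, \S II.2).

\begin{proposition}\label{line}
Let $u$ be a multiplier of degree $d$.

$(i)$~If $d>0$, then $H^0(V_u)\neq0$ and $\partial_u$ is $C$-surjective, where $C$ is bounded when $d$ and $m$ are.

$(ii)$~If $d<0$, then $H^0(V_u)=0$ and $H^1(V_u)\neq0$.
\end{proposition}
\begin{proof}
$(i)$~Let $\rho(\lambda)=-d\log_p\lambda+m\lambda/(p-1)$ and $Tf=b^{-1}z^m\varphi(f)$. Then
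\begin{equation}\label{shift}
(\tau(Tf)-\rho)(\lambda)=(\tau(f)-\rho)(p\lambda),\qquad b^{-1}z^m\partial_u=T-1-r .
\end{equation}
We use on $\cA_I$ and $\cA_J$ the equivalent norms $\exp\max(\tau(f)-\rho)$, and we claim that $T-1$ is $1$-surjective. By density it is enough to treat a monomial $\mu$. The function $q=\tau(\mu)-\rho$ is concave on $(0,\infty)$ and tends to $-\infty$ at $0$. If $q'(5/4)\geq0$, then $q$ increases on $(0,5/4]$ and we take $f=\sum_{k\geq1}T^{-k}\mu$. Otherwise $q$ decreases to $-\infty$ on $[5/4,\infty)$ and we take $f=-\sum_{k\geq0}T^k\mu$. In both cases \eqref{shift} shows that the series converges in $\cA_I$, with norm at most $\exp\max_Jq$. Since $(T-1)f=\mu$, the claim follows.

Let now $\mu=z^n$, with $n$ so large that $q\to-\infty$ at $\infty$. The series $\theta_\mu=\sum_{k\in\Z}T^k\mu$ converges and lies in $\ker(T-1)$. It is non-zero, because the affine functions $\tau(T^k\mu)$ are distinct, so that a single term dominates at a general $\lambda$. Multiplication by $r$ has norm less than $1$, and Lemma \ref{pert} applies. The constants lost in returning to the original norms are bounded in terms of $d$ and $m$.

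$(ii)$~A non-zero section $s$ would give $d=\Delta(\tau(s))\geq0$, by Lemma \ref{delta}. Assume next that $\partial_u$ is surjective. Choose $g=z^{m'}-a$ as in Lemma \ref{delta} $(iii)$ with $v(a)<-d$. The function $1/g$ is defined over $J$ and $pJ$, so there is $f\in\cA_I$ such that $h=1/g-f$ satisfies $\varphi(h)=uh$. The element $gh=1-gf$ of $\cA_I$ is non-zero, since $\tau(gf)$ has a corner when $f\neq0$. Hence $0\leq\Delta(\tau(gh))=v(a)+d$, a contradiction.
\end{proof}

Assume for the end of this section that $v(F^\times)=H_p$ and $v(K^\times)=\R$. Let $\psi_0$ be a continuous piecewise affine function on $(0,\infty)$, with slopes in $H_p$, which satisfies
\begin{equation}\label{quasi}
\psi(p\lambda)=\psi(\lambda)-d+m\lambda .
\end{equation}
Its orders $\lambda(\psi_0'^+-\psi_0'^-)$ are invariant under $p^\Z$ and define a divisor $D$ on $C_p$ in the sense of \cite{CC}. Summing over a period, one finds $\deg(D)=d$ and $\chi(D)\equiv m$ modulo $p-1$. By \cite{CC} these two invariants classify divisors up to linear equivalence, so every class is obtained. The map $\psi\mapsto\psi-\psi_0$ identifies the convex solutions of \eqref{quasi} of the same type with the elements of $H^0(D)$ other than $-\infty$.

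\begin{theorem}\label{descent}
Let $u=bz^{-m}$ with $v(b)=d>0$. The map $s\mapsto\tau(s)-\psi_0$ is a surjection of $H^0(V_u)$ onto $H^0(D)$.
\end{theorem}
\begin{proof}
A section extends to $Y$ by the relation $\varphi(s)=us$, and its tropicalization is a convex solution of \eqref{quasi}. Conversely let $\psi$ be such a solution. The edges of its graph fall into finitely many orbits under $p^\Z$. Choose one edge in each orbit, and a monomial $\mu_i$ such that $\tau(\mu_i)$ is the affine function extending it. Since $\tau(\mu_i)\leq\psi$ and $\psi-\rho$ is bounded, the function $\tau(\mu_i)-\rho$ is bounded above. It is the sum of $d\log_p\lambda$ and an affine function, so it tends to $-\infty$ at both ends. Thus $s=\sum_i\theta_{\mu_i}$ converges. The $\tau(T^k\mu_i)$ run once through the edges of $\psi$. Away from the corners a single term dominates, and therefore $\tau(s)=\psi$.
\end{proof}

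\section{The Borel series and its bundle}

We return to the two lifts. The line bundle $L_b$ has sections for $v(b)>0$ in the complex case as well, for instance $\sum_{k\in\Z}b^{-k}z^{p^k}$. The next statement shows that in rank two the threshold $0$ can be replaced by any positive real number.

\begin{theorem}\label{main}
Let $\kappa>0$ be a real number. On each of the two lifts there is a vector bundle $E$ of rank two, with trivial determinant, such that

$(i)$~$H^0(\Sym^nE\otimes L_b)=0$ for all $n\geq1$ and all $b\in K^\times$ with $v(b)<n\kappa$.

\noindent In the $p$-adic case one has in addition

$(ii)$~$H^0(E\otimes L_b)\neq0\iff H^1(E\otimes L_b)=0\iff v(b)>\kappa$.

$(iii)$~For $|v(b)|\leq\kappa$ the space $H^1(E\otimes L_b)$ is not Hausdorff.
\end{theorem}

We first construct $E$. Fix a rational number $d>\kappa$, an element $c\in K$ with $v(c)=d$, and a strictly increasing sequence of rational numbers $\lambda_j\in(3/2,7/4)$, with limit $\lambda_\infty$. Since $H_p$ is dense in $\R$, there are positive $m_j\in H_p$ such that
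\begin{equation}\label{sum}
\sum_{j\geq1}\delta_j=d-\kappa,\qquad\text{where }\ \delta_j:=m_j\lambda_j .
\end{equation}
Choose $a_j\in K$ with $v(a_j)=\delta_j$, taking $a_j$ real and positive in the complex case. Let $\epsilon_j\in K^\times$ satisfy $\sum|\epsilon_j|/m_j<\infty$, and set
$$g_j=z^{m_j}-a_j,\qquad G_N=\prod_{j\leq N}g_j,\qquad \beta_N=\sum_{j\leq N}\frac{\epsilon_j}{g_j},\qquad\beta=\sum_{j\geq1}\frac{\epsilon_j}{g_j}.$$
The series $\beta$ is of the kind used by Borel \cite{Bo} to continue functions across a line of accumulating poles. If $\lambda_\infty\notin\Omega$, then $\Vert1/g_j\Vert_\Omega=O(1/m_j)$ for large $j$, so the tail of the series converges in $\cA_\Omega$. In particular $\beta$ defines an element of $\cA_J$ and an element of $\cA_{pJ}$. We let $E=V_A$, where
\begin{equation}\label{matrix}
A=\begin{pmatrix}c^{-1}&\ c^{-1}\beta-c\,\varphi(\beta)\\0&c\end{pmatrix},\qquad\text{so that}\quad (1,\varphi(\beta))\,A=c^{-1}(1,\beta).
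\end{equation}
The matrix $A_N$ and the bundle $E_N$ are defined in the same way from $\beta_N$.

Theorem \ref{main} rests on three lemmas. The first shows that $\beta$ is transcendental over $\cA_I$.

\begin{lemma}\label{transc}
If $f\in\cA_I[U]$ is a non-zero polynomial, then $f(\beta)\neq0$ in $\cA_J$.
\end{lemma}
\begin{proof}
Let $k$ be the degree of $f$ and $s\neq0$ its leading coefficient, and assume that $f(\beta)=0$ in $\cA_J$. Fix $j$ and let $\Omega=[1,\lambda']$ with $\lambda_j<\lambda'<\lambda_{j+1}$. Then $G_j\beta\in\cA_\Omega$. The element $G_j^kf(\beta)$ of $\cA_\Omega$ vanishes over $J$, hence it is zero by Lemma \ref{trop} $(i)$. We restrict this relation to an interval $\Omega'$ which contains $\lambda_j$ in its interior and contains no other $\lambda_i$. There the $g_i$ with $i\neq j$ are invertible, and $g_j\beta\equiv\epsilon_j$ modulo $g_j$. Thus $0=g_j^kf(\beta)\equiv\epsilon_j^ks$ modulo $g_j$, and $g_j$ divides $s$ in $\cA_{\Omega'}$.

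In the $p$-adic case, Lemma \ref{trop} $(iii)$ now shows that $\tau(s)$ has a corner at every $\lambda_j$. This contradicts Lemma \ref{trop} $(ii)$. In the complex case $s$ vanishes at the points $w=\lambda_j$. They accumulate in the interior of the strip, so $s=0$, which is again a contradiction.
\end{proof}

The second lemma shows that, as far as degrees are concerned, $\beta$ behaves as a meromorphic function whose polar divisor has degree $d-\kappa$.

\begin{lemma}\label{degree}
Let $n\geq1$ and let $f\in\cA_I[U]$ be non-zero of degree at most $n$. Assume that $h=f(\beta)$ satisfies $\varphi(h)=b'h$ in $\cA_J$, with $b'\in K^\times$. Then $v(b')\geq-n(d-\kappa)$, and the inequality is strict in the $p$-adic case.
\end{lemma}
\begin{proof}
By Lemma \ref{transc}, $h$ is non-zero over $J$, and so also over $pJ$. On both intervals $f(\beta_N)\to h$. Hence $G_N^nf(\beta_N)$ is, for large $N$, a non-zero element of $\cA_I$. Lemmas \ref{trop} and \ref{delta} give
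$$0\leq\Delta\big(\tau(G_N^nf(\beta_N))\big)=n\sum_{j\leq N}\delta_j+\Delta\big(\tau(f(\beta_N))\big).$$
By Lemma \ref{trop} $(ii)$ the last term tends to $\Delta(\tau(h))=v(b')$. In the $p$-adic case it is equal to $v(b')$ for large $N$. One concludes using \eqref{sum}.
\end{proof}

The third lemma describes the truncated bundles. Let $\kappa_N=d-\sum_{j\leq N}\delta_j$. This sequence decreases strictly to $\kappa$.

\begin{lemma}\label{trunc}
In the $p$-adic case there is $P_N\in{\rm SL}_2(\cA_I)$ such that $\varphi(P_N)^{-1}A_NP_N$ is upper triangular, and its diagonal entries are multipliers of degrees $\kappa_N$ and $-\kappa_N$, in this order.
\end{lemma}
\begin{proof}
For $k$ large, $g_1,\dots,g_N$ are polynomials in $z^{1/p^k}$ over $K$. They are pairwise coprime, since their roots have different valuations. As $G_N\beta_N\equiv\epsilon_jG_N/g_j$ modulo $g_j$, the polynomials $G_N\beta_N$ and $G_N$ are coprime. Hence the column $\xi=(-G_N\beta_N,\,G_N)^{\rm t}$ is the first column of a polynomial matrix $P_N$ of determinant $1$. From \eqref{matrix} one gets
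$$A_N\,\xi=\frac{c\,G_N}{\varphi(G_N)}\,\varphi(\xi).$$
So $\varphi(P_N)^{-1}A_NP_N$ is upper triangular, with diagonal entries $cG_N/\varphi(G_N)$ and its inverse. Finally
$$\frac{\varphi(g_j)}{g_j}=-a_jz^{-m_j}\,\frac{1-a_j^{-1}z^{pm_j}}{1-a_jz^{-m_j}}$$
is a multiplier of degree $\delta_j$, because $\lambda<\lambda_j<p\lambda$ for all $\lambda\in J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
$(i)$~A section of $\Sym^nE\otimes L_b$ is a binary form $s=\sum s_ke_1^{n-k}e_2^k$, with $s_k\in\cA_I$, such that $\varphi(s)=b\,\Sym^n(A)\,s$. We evaluate this relation on the linear form $(1,\varphi(\beta))$. By \eqref{matrix}, the function $h=\sum s_k\beta^k$ satisfies $\varphi(h)=bc^{-n}h$. If $s\neq0$, Lemma \ref{degree} gives $v(b)-nd\geq-n(d-\kappa)$, i.e. $v(b)\geq n\kappa$. In the $p$-adic case it gives $v(b)>n\kappa$.

$(ii)$~We now choose the $\epsilon_j$ by induction, with $|\epsilon_j|$ decreasing and $|\epsilon_j|\leq2^{-j}m_j$. The norms of the $1/g_j$ over $J$ and $pJ$ are at most $\exp(d)$. So there is a constant $M$, independent of the $\epsilon_j$ and of $N$, such that
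\begin{equation}\label{close}
\Vert A-A_N\Vert_J\leq M|\epsilon_{N+1}| .
\end{equation}
Suppose that $\epsilon_1,\dots,\epsilon_N$ have been chosen, and let $\kappa_N<v(b)\leq N$. In the basis $P_N$ the operator $\partial_{bA_N}$ is triangular, and its diagonal multipliers have the positive degrees $v(b)\pm\kappa_N$. By Proposition \ref{line} $(i)$ it has a non-zero kernel, and it is $C_N$-surjective for a constant $C_N$ independent of $b$ in this range. We choose $\epsilon_{N+1}$ so that also $MC_N|\epsilon_{N+1}|<1$.

Let $v(b)>\kappa$. Then $|b|<1$, and $\kappa_N<v(b)\leq N$ for some $N$. By \eqref{close} and Lemma \ref{pert}, one has $H^1(E\otimes L_b)=0$ and $H^0(E\otimes L_b)\neq0$.

Let $v(b)\leq\kappa$. We saw in the proof of $(i)$ that $H^0(E\otimes L_b)=0$. Assume that $\partial_{bA}$ is surjective. By the open mapping theorem and Lemma \ref{pert}, so is $\partial_{bA_N}$ for large $N$. Then the quotient line bundle of $E_N\otimes L_b$ given by Lemma \ref{trunc} has vanishing $H^1$. Its degree is $v(b)-\kappa_N<0$, which contradicts Proposition \ref{line} $(ii)$.

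$(iii)$~Let $|v(b)|\leq\kappa$. Then $v(b)+\kappa_N>0$, so $E_N\otimes L_b$ has a non-zero section $s_N$, by Lemma \ref{trunc} and Proposition \ref{line}. By \eqref{close} one has $\Vert\partial_{bA}s_N\Vert/\Vert s_N\Vert\to0$. Since $\partial_{bA}$ is injective, the open mapping theorem shows that its range is not closed.
\end{proof}

\section{The Riemann-Roch problem on ruled surfaces}

Let $V$ be a bundle of rank two on $X$. Let $\pi:S\to X$ be the ruled surface of its rank one quotients, and $D$ the class of $\cO_S(1)$. The self-intersection of $D$ is given, as for any ruled surface, by $D\cdot D:=\deg(\det V)$. For $V=E\otimes L_b$ this value is forced by bilinearity and by the rule that the intersection with a section of $\pi$ is the degree of the restriction. Indeed the extension $0\to L_{b/c}\to V\to L_{bc}\to0$ gives a section $\Sigma$ with $D=\Sigma+\pi^*L_{b/c}$ and $D\cdot\Sigma=v(bc)$. Since fibres do not meet, $D\cdot\pi^*L_{b/c}=v(b/c)$.

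\begin{theorem}\label{surface}
On either lift, let $V=E\otimes L_b$ with $0<v(b)<\kappa$.

$(i)$~One has $D\cdot D=2v(b)>0$, while $H^0(S,nD)=0$ for every non-zero $n\in\Z$.

$(ii)$~One has $H^0(V)=H^0(V^\vee)=0$. Hence the formula $\dim H^0(V)-\dim H^0(V^\vee)=\deg(\det V)$ fails for every notion of dimension which assigns $0$ to the zero space.
\end{theorem}
\begin{proof}
For $n<0$ the bundle $\cO_S(n)$ has no sections on the fibres. For $n>0$ its sections are those of $\Sym^nV=\Sym^nE\otimes L_{b^n}$, and these vanish by Theorem \ref{main} $(i)$. Since $\det E$ is trivial one has $V^\vee\simeq E\otimes L_{1/b}$, to which the same statement applies.
\end{proof}

Let now $F$ be algebraically closed. For a finite extension $K_0$ of $\Q_p$, the theorem of Fargues and Fontaine (\cite{FF}, Th\'eor\`eme 8.2.10; \cite{FS}, \S II.2) states that every vector bundle on the curve with scalars in $K_0$ is a direct sum of bundles $\cO(\nu)$, $\nu\in\Q$. The bundle $\cO(\nu)$ has sections exactly when $\nu\geq0$, and it becomes a sum of line bundles over a further finite extension. One might therefore expect that over $\C_p$ all bundles split, as they do on the projective line. The next statement shows that they do not, and that a non-Hausdorff $H^1$ is the only obstruction to the existence of sections.

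\begin{theorem}\label{ff}
Let $F$ be algebraically closed and $K=\C_p$.

$(i)$~The bundles $E$ of Theorem \ref{main} are indecomposable, and do not descend to any finite extension of $\Q_p$. Those attached to different real numbers $\kappa$ are not isomorphic.

$(ii)$~Let $A\in\GL_r(\cA_J)$ be any matrix whose determinant is a multiplier of positive degree. If $H^1(V_A)$ is Hausdorff, then $H^0(V_A)\neq0$.
\end{theorem}
\begin{proof}
$(i)$~The bundle of trace-free endomorphisms of $E$ is $\Sym^2E$, which has no sections. So $E$ is not a sum of two line bundles, whereas a bundle which descends to a finite extension splits over $\C_p$. Theorem \ref{main} $(ii)$ recovers $\kappa$ from $E$.

$(ii)$~The matrix $A$ is a limit of matrices $A'$ with entries in $B\otimes K_0$, where $K_0$ is finite over $\Q_p$ and depends on $A'$. For $A'$ close to $A$ and $K_0$ large enough, $\det A'$ is a multiplier of positive degree defined over $K_0$. Thus $V_{A'}$ descends to $K_0$. By Proposition \ref{line} $(ii)$ the dual of its determinant has no sections, so one of its summands $\cO(\nu)$ has $\nu>0$. Hence $\ker\partial_{A'}\neq0$. It follows that $\partial_A$ is not bounded below. Since its range is closed, it is not injective.
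\end{proof}

\section{The Birkhoff factorization on the solenoid}

In this section $K=\C$. Let $\cW$ be the algebra of absolutely convergent series $\sum_{m\in\Q}f_mz^m$ on $G$, and let $\cW_\pm$ be the subalgebras with frequencies in $\pm[0,\infty)$. The matrix Wiener-Birkhoff-Grothendieck conjecture (cf. \cite{Ve}) asserts that every element of $\GL_r(\cW)$ is a product $M_-\,{\rm diag}(z^{k_i})\,M_+$, with $M_\pm\in\GL_r(\cW_\pm)$ and $k_i\in\Q$. The order of the factors is immaterial, by transposition.

Take $\beta$ as above, with $d-\kappa<1$, so that $\sigma:=\sum m_j<1$. Expanding each $1/g_j$ in a geometric series gives two absolutely convergent expansions of $\beta$. The first, $\beta^+$, has frequencies $\geq0$ and is valid for $\lambda\geq2$. The second, $\beta^-$, has frequencies $<0$ and is valid for $\lambda\leq5/4$. Let $x\in\cW$ be the part of the formal difference $\beta^+-\beta^-$ with frequencies in $[-1,1]$.

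\begin{theorem}\label{birk}
The matrix $M=\begin{pmatrix}z^{-1}&0\\x&z\end{pmatrix}\in{\rm SL}_2(\cW)$ admits no Birkhoff factorization.
\end{theorem}
\begin{proof}
Assume that it has one. Taking determinants gives $k_1+k_2=0$, so one of the $k_i$ is $\leq0$. The corresponding column $\Phi$ of $M_+^{-1}$ is a non-zero element of $\cW_+^2$ with $M\Phi\in\cW_-^2$. Hence $\Phi_1$ is non-zero and has frequencies in $[0,1]$, and $x\Phi_1$ has no frequency in $(0,1)$. This means that $\beta^+\Phi_1$ and $\beta^-\Phi_1$ have the same coefficients in $(0,1)$. Let $s$ be the part of $\beta^+\Phi_1$ with frequencies in $[0,1)$, and let $f(U)=\Phi_1U-s$. The coefficients of $f$ are entire functions of $w$. The series $h^+=f(\beta^+)$ has frequencies $\geq1$, and $h^-=f(\beta^-)$ has frequencies $\leq0$.

By Lemma \ref{transc} one has $h^-\neq0$. The convex function $\tau(h^-)$ is bounded above as $\lambda\to-\infty$, so it is non-decreasing. The functions $\tau(G_Nf(\beta_N))$ are convex on $\R$, and they converge in the interior of $J$ to $\tau(h^-)-\sigma\lambda$. To the right of $\alpha'$ they lie above the extensions of their chords over $[\alpha,\alpha']$, whose limiting slope is at least $-\sigma$. For $\lambda\geq2$ one has $\tau(G_N)\leq0$, and $f(\beta_N)\to h^+$ uniformly on the line $\Re w=\lambda$. Thus there is a constant $C$ such that
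$$\log\sup_{\Re w=\lambda}|h^+(w)|\geq-\sigma\lambda-C,\qquad\forall\lambda\geq2 .$$
This contradicts $h^+=O(\exp(-\lambda))$, since $\sigma<1$.
\end{proof}

These results can be set against what is known nearby. Non-factorable almost periodic matrices with incommensurable frequencies go back to Karlovich and Spitkovsky (cf. \cite{BKS}). Their examples are trigonometric polynomials of the same triangular shape as $M$. With rational frequencies every such polynomial is periodic and does factor. The failure of splitting on the perfectoid projective line is discussed in \cite{Ke2}. On the $p$-adic side, Kedlaya's slope filtration theorem \cite{Ke} assumes a discretely valued field of coefficients, while the Fargues-Fontaine curve remains simply connected over every algebraically closed $K$ \cite{Ke1}. Theorem \ref{ff} shows that vector bundles, unlike finite coverings, are sensitive to this extension of scalars. The difference comes from \eqref{sum}. Over a discretely valued field a sum of positive degrees can converge only if it is finite, and $\beta$ is then a meromorphic function which splits off a line bundle, as in Lemma \ref{trunc}. Once the degrees are dense, as they are on $C_p$, the degrees $\kappa_N$ of these line bundles still converge, but there is no analytic line bundle in the limit.

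\end{document}
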